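\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ii{{\rm i}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\H{{\mathcal H}}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\def\vv{{\boldsymbol v}}
\def\one{{\bf 1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[Infinite-dimensional attractors via time-dependent spaces]
{Infinite-dimensional attractors via time-dependent spaces.\\
Wave equations with sign-changing damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the cubic wave equation on the three-dimensional torus, with a damping
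coefficient that switches at random between a positive and a negative value.
Chang, Li, Sun and Zelik predicted that equations of this kind, although dissipative,
may have random attractors of infinite dimension, and verified this on a simplified model.
We prove it for the wave equation itself. Under explicit conditions on the damping, and for a
nonempty open set of masses, the attractor is compact and contains bi-Lipschitz
copies of balls of every finite dimension. These balls are unstable manifolds of a solution
with arbitrarily large Lyapunov exponents, and are constructed in a time-dependent
family of spaces of analytic functions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent
A dissipative partial differential equation in a bounded region is usually expected to retain
only finitely many degrees of freedom in the long run. A standard example is
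the damped wave equation in three space dimensions
\begin{equation}
\label{EQ}
u_{tt}+\gamma u_t-\Delta u+mu+u^3=0,\qquad m>0.
\end{equation}
When $\gamma$ is a positive constant, equations of this type have a compact global attractor of finite
fractal dimension, also in the presence of external forces (see \cite{TEM}).
Finite dimensionality extends to random attractors, provided that the linearized flow
satisfies suitable integrability conditions \cite{CF,DEB}.

The picture is less clear if $\gamma=\gamma(t)$ changes sign. This case was studied by Chang, Li, Sun and
Zelik \cite{CLSZ}, for superlinear nonlinearities and Dirichlet boundary conditions.
They showed that the equation is dissipative when a weighted mean of $\gamma$ is positive, and that it has
exponential attractors when the mean is attained uniformly in time. If $\gamma$ is a Bernoulli process, uniformity
is lost. A tempered random attractor still exists, but the size of the absorbing set
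may have infinite expectation. In this situation the authors of \cite{CLSZ} predicted
\emph{infinite} Hausdorff and fractal dimension, and proved it for a simplified model
(see also the survey \cite{ZEL}). As far as we know, the prediction has not been
established for any wave equation.

Here we establish it for \eqref{EQ} with periodic boundary conditions, and with Neumann conditions in a cube.
A spatially homogeneous solution reaches amplitude $K$ with frequency about $K^{-\theta}$, where $\theta$ is
determined by the law of $\gamma$. On each such occasion, parametric resonance can
amplify Fourier modes of wave number about $K$ by a factor $\e^{cK}$. If $\theta<1$, this suggests
Lyapunov exponents of order $K^{1-\theta}$.

There are two obstacles. First, successive amplifications could cancel each other, and both the noise and the
spectrum of the Laplacian are discrete. Second, once
cancellation is excluded, the top Lyapunov exponent equals $+\infty$ in every Sobolev space,
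so that invariant manifold theorems such as \cite{RUE} do not apply.
We overcome the second obstacle with the idea of Conti, Pata and Temam \cite{CPT}, which goes back to \cite{DDT}:
the phase space should depend on time, with a norm dictated by the coefficients of the equation.
In our case $X_t$ is a space of analytic functions whose radius of analyticity decreases at each large
excursion of the homogeneous solution. In these spaces only finitely many modes can grow exponentially.
From \cite{CPT} we also take the definition of the attractor by minimality.

\subsection*{Plan of the paper}
The main result is stated in Section \ref{s-main}, and the attractor is constructed in Section \ref{s-att}.
In Section \ref{s-hom} we find a statistically stationary homogeneous solution and estimate its excursions.
Sections \ref{s-lin} and \ref{s-lyap} show that its Lyapunov exponents are unbounded.
The time-dependent spaces are introduced in Section \ref{s-tds}, where the proof is completed.
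Section \ref{s-rem} contains some comments on the assumptions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wave Equations with Random Damping}
\label{s-main}

\noindent
We consider \eqref{EQ} on $\Omega=(\R/2\pi\Z)^3$, endowed with the normalized Lebesgue measure.

\subsection{Conditions on $\boldsymbol{\gamma}$}
Let $a,b>0$ and $0<q<1$. We set $\gamma(t)=\gamma_n$ for $t\in[n,n+1)$, where $\gamma_n$, $n\in\Z$, are independent and
$$\PP(\gamma_n=a)=q,\qquad \PP(\gamma_n=-b)=1-q.$$
We assume
\begin{align}
\label{D}
&3qa>4(1-q)b,\\
\label{H}
&\EE\,\e^{-\gamma_0/3}=q\e^{-a/3}+(1-q)\e^{b/3}>1.
\end{align}
The first inequality is the dissipativity condition of \cite{CLSZ} in the cubic case.
Both hold, for instance, if $q=1/2$, $a=2b$ and $b\geq3$.
Since $\EE\gamma_0>0$, by convexity there is a unique $\theta\in(0,1)$ such that
$$\EE\,\e^{-\theta\gamma_0/3}=1.$$

\subsection{Conditions on $\boldsymbol{m}$}
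For $z\in\C$, let $G_z(t)$ be the matrix sending $(v(0),v'(0))$ to $(v(t),v'(t))$ for the oscillator
$v''+\gamma v'+zv=0$, and let
$$\lambda(z)=\lim_{n\to\infty}\frac1n\,\EE\log\|G_z(n)\|.$$
We require the rest state to be unstable, in the sense that $m$ belongs to
$$\M=\big\{m\in(0,\pi^2):\ \lambda(m)>0\big\}.$$

\subsection{The main result}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\Omega)$, and put
$\|u\|_1^2=\|\nabla u\|^2+m\|u\|^2$. The energy space is
$$\H=H^1(\Omega)\times L^2(\Omega),\qquad \|(u,v)\|_\H^2=\|u\|_1^2+\|v\|^2.$$
As $\gamma$ is bounded and piecewise constant, the classical theory (see \cite{TEM}) applies on each unit interval.
Weak solutions locally bounded in $\H$ exist globally, are unique,
and satisfy the energy equality. They define a continuous process $U(t,\tau):\H\to\H$.

A family $\{C_t\}_{t\in\R}$ of bounded subsets of $\H$ is \emph{tempered} if
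$\sup_{z\in C_t}\log(1+\|z\|_\H)=o(|t|)$ as $t\to-\infty$. The same word is used for functions of $t$.

\begin{definition}
The \emph{attractor} is the smallest family $\{A_t\}_{t\in\R}$ of compact subsets of $\H$ such that
$$\lim_{\tau\to-\infty}\ \sup_{z\in C_\tau}{\rm dist}_\H(U(t,\tau)z,A_t)=0$$
for every $t\in\R$ and every tempered family $\{C_t\}_{t\in\R}$.
\end{definition}

It will turn out to be tempered and invariant, so it is the tempered random attractor in the usual sense.

\begin{theorem}
\label{MAIN}
Assume \eqref{D} and \eqref{H}. Then $\M$ is open and contains arbitrarily small numbers.
For every $m\in\M$, the following hold almost surely.
\begin{itemize}
\item[(i)] The attractor $\{A_t\}_{t\in\R}$ of \eqref{EQ} exists.
\item[(ii)] For all $t\in\R$ and $N\in\N$, the compact set $A_t$ contains a bi-Lipschitz image of the unit ball of $\R^N$.
\end{itemize}
In particular, the topological, Hausdorff and fractal dimensions of $A_t$ are infinite.
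The same is true in the cube $(0,\pi)^3$ with Neumann boundary conditions.
\end{theorem}

\subsection{Scope of the result}
Our proof needs spatially homogeneous solutions, and does not cover the Dirichlet conditions used in \cite{CLSZ}.
Moreover, \eqref{H} makes the fourth root of the energy nonintegrable, which is more than
infinite mean energy. We show in Section \ref{s-rem} that it is the threshold for the instability exploited here.

\subsection*{Notation}
The letters $c,C$ denote positive constants that may change from line to line.
Up to Section \ref{s-lyap} they are deterministic, and independent of the solution and of the large parameter $K$.
For $\Phi,\Psi\in\C^2$ we write $\Phi\wedge\Psi=\det(\Phi,\Psi)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of the Attractor}
\label{s-att}

\noindent
The next theorem is the periodic counterpart of a result of \cite{CLSZ}. We include a short proof,
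since the underlying estimate is needed later.

\begin{theorem}
\label{t-att}
Let \eqref{D} hold. Almost surely the attractor exists, is tempered and invariant, and
$$A_t=\big\{z(t):\ z:\R\to\H\text{ is a tempered complete trajectory of }U\big\}.$$
\end{theorem}

We define the energy and the \emph{amplitude} of a solution by
$$\E=\tfrac12\|u_t\|^2+\tfrac12\|u\|_1^2+\tfrac14\|u\|_{L^4}^4,\qquad
\alpha=(1+4\E)^{1/4},\qquad \alpha_n=\alpha(n).$$

\begin{lemma}
\label{l-step}
Every solution satisfies $|(\log\alpha)'|\leq C$ and
\begin{equation}
\label{step1}
\log\alpha_{n+1}-\log\alpha_n\leq-\tfrac14\gamma_n^++\tfrac13\gamma_n^-+C/\alpha_n.
\end{equation}
If the solution does not depend on the space variable, then
\begin{equation}
\label{step2}
\big|\log\alpha_{n+1}-\log\alpha_n+\tfrac13\gamma_n\big|\leq C/\alpha_n.
\end{equation}
\end{lemma}

\begin{proof}
The energy equality $\E'=-\gamma\|u_t\|^2$ gives $(\log\alpha)'=-\gamma\|u_t\|^2/\alpha^4$, which is bounded.
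Set $V=\langle u,u_t\rangle$ and
$$\Theta=V'+\gamma V=\|u_t\|^2-\|u\|_1^2-\|u\|_{L^4}^4.$$
Then
\begin{equation}
\label{virial}
\|u_t\|^2=\E+\tfrac12\Theta+\tfrac14\|u\|_{L^4}^4=\tfrac43\E+\tfrac13\Theta-\tfrac13\|u\|_1^2.
\end{equation}
Since $|V|\leq\alpha^3$, an integration by parts yields $|\int_n^{n+1}\Theta\alpha^{-4}\,\d t|\leq C/\alpha_n$. Hence
$$\frac14-\frac C{\alpha_n}\leq\int_n^{n+1}\frac{\|u_t\|^2}{\alpha^4}\,\d t\leq\frac13+\frac C{\alpha_n},$$
which proves \eqref{step1}. For a homogeneous solution $\|u\|_1^2\leq m\alpha^2$, and the integral equals $\frac13+O(1/\alpha_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-att}]
By \eqref{D}, the variables $\xi_n=-\frac14\gamma_n^++\frac13\gamma_n^-+\eps$ have negative mean for some $\eps>0$.
Lemma \ref{l-step} gives $\log\alpha_{n+1}\leq\max\{\log\alpha_n+\xi_n,C\}$. Thus, for $n_0<n$,
$$\log\alpha_n\leq\max\Big\{\log\alpha_{n_0}+\sum_{i=n_0}^{n-1}\xi_i,\ C+\sup_{l\leq n}\sum_{i=l}^{n-1}\xi_i\Big\}.$$
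By the law of large numbers, the second entry is almost surely finite, and is $o(|n|)$ as $n\to-\infty$.
For data in a tempered family, the first entry tends to $-\infty$ with $n_0$. So there is a tempered function $R(t)$ with the following property:
for each tempered family and each $t$, the solutions starting in $C_\tau$ satisfy $\alpha(t)\leq R(t)$ once $\tau$ is negative enough.

Let $z_i=(u_i,\partial_tu_i)$ be solutions starting in $C_{\tau_i}$, with $\tau_i\to-\infty$. We use the energy method of \cite{BALL}.
Along a subsequence, $z_i(t)\rightharpoonup z(t)$ for every $t$, and $u_i\to u$ in $L^4(\Omega)$ locally uniformly in time, where
$z=(u,u_t)$ is a complete trajectory with amplitude at most $R(t)$. The energies are locally equi-Lipschitz, so we may also assume that
$$D(t)=\lim_{i\to\infty}\big[\E_i(t)-\E(t)\big]=\lim_{i\to\infty}\tfrac12\|z_i(t)-z(t)\|_\H^2$$
exists locally uniformly. By \eqref{virial},
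$$\E_i'+\gamma\E_i=-\tfrac\gamma2(V_i'+\gamma V_i)-\tfrac\gamma4\|u_i\|_{L^4}^4.$$
After integration over an interval where $\gamma$ is constant, the right-hand side converges to the same expression for $u$.
Therefore $D'+\gamma D=0$, and
$$D(t)\leq R(s)^4\exp\Big(-\int_s^t\gamma\Big)\to0\quad\text{as }s\to-\infty.$$
Hence $z_i(t)\to z(t)$ strongly.

This proves that the family $A_t$ in the statement attracts every tempered family.
It is invariant by definition, and tempered since its elements have amplitude at most $R(t)$. Taking $C_t=A_t$ above shows that
$A_t$ is compact. Finally, any attracting family of closed sets contains $A_t$, as one sees by
taking for $C_t$ a single tempered trajectory.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homogeneous Solutions}
\label{s-hom}

\noindent
From now on \eqref{D} and \eqref{H} are in force. The homogeneous solutions of \eqref{EQ} solve
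\begin{equation}
\label{ODE}
y''+\gamma y'+my+y^3=0,
\end{equation}
and $Y_n=(y(n),y'(n))$ is a Feller Markov chain on $\R^2\setminus\{0\}$. Here
$$\alpha^4=1+2y'^2+2my^2+y^4.$$
We shall use twice the classical Cram\'er--Lundberg bound.

\begin{lemma}
\label{l-cramer}
Let $S_n$ be a random walk with $S_0=0$ and bounded increments distributed as $\eta$, where $\EE\eta<0$ and $\EE\e^{\sigma\eta}=1$
for some $\sigma>0$. For large $h$, with probability at least $c\e^{-\sigma h}$ the walk enters $[h,\infty)$ within $h^2/2$ steps,
and is nonnegative until then.
\end{lemma}

\begin{proof}
Tilt the law of each increment by the density $\e^{\sigma\eta}$. The new walk has positive drift, so the event
has tilted probability at least $c$. At the entrance time, the density of the original law with respect to the tilted one
is $\e^{-\sigma S_n}\geq c\e^{-\sigma h}$.
\end{proof}

\subsection{Instability of the rest state}

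\begin{proposition}
\label{p-mass}
The set $\M$ is open and contains arbitrarily small numbers. For $m\in\M$ there is $\ell\in\N$ such that
\begin{equation}
\label{expand}
\inf_{|\vv|=1}\EE\log|G_m(\ell)\vv|>0.
\end{equation}
\end{proposition}

\begin{proof}
For $0<m<\pi^2$ the roots of $r^2+\gamma_0r+m=0$ have imaginary parts in $(-\pi,\pi)$. So the eigenvectors of $G_m(1)$
are the multiples of the vectors $(1,r)$, and the two possible values of $G_m(1)$ have no common invariant line.
By the theorem of Furstenberg and Kifer (\cite{FK}, see also \cite[Chapter 4]{BQ}), this irreducibility implies
$n^{-1}\EE\log|G_m(n)\vv|\to\lambda(m)$, uniformly over unit vectors $\vv\in\R^2$.
Hence $\lambda(m)>0$ implies \eqref{expand}. Conversely, \eqref{expand} implies $\lambda(m)>0$ by iteration, and it is an open condition on $m$.

Suppose that $\lambda\leq0$ on some interval $(0,m_0)$. The function $\lambda$ is subharmonic on $\C$, being the decreasing
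limit of $2^{-n}\EE\log\|G_z(2^n)\|$. In the slit disc $\{|z|<m_0\}\setminus[0,m_0)$, the harmonic measure of the circle
seen from $-x$ is $O(\sqrt x)$. The maximum principle gives
\begin{equation}
\label{sqrt}
\lambda(-x)\leq C\sqrt x\quad\text{for small }x>0.
\end{equation}
We contradict this by a lower bound of the type found in \cite{DH}. The solution of $v''+\gamma v'=xv$ with
$v(0)=1$, $v'(0)=0$ is nondecreasing for $t\geq0$. By variation of constants, for integers $n\geq0$ and $l\geq1$,
$$v'(t)\geq cx\,v(n)\,\e^{-(\gamma_n+\dots+\gamma_{n+l-1})},\qquad t\in[n+l,n+l+1].$$
Apply Lemma \ref{l-cramer} with $\eta=-\gamma_0$, $\sigma=\theta/3$ and $h=\log(1/x)$.
On each block of $\lceil h^2\rceil$ steps, $v$ is multiplied by at least $1+c$ with probability at least $cx^{\theta/3}$.
Thus $\lambda(-x)\geq cx^{\theta/3}/\log^2x$, which is incompatible with \eqref{sqrt}.
\end{proof}

\subsection{A stationary solution}
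We fix $m\in\M$. If $0<\vartheta<\theta$, then $\EE\e^{-\vartheta\gamma_0/3}<1$, and \eqref{step2} provides $\kappa=\kappa(\vartheta)<1$ such that
\begin{equation}
\label{drift}
\EE\big[\alpha_{n+l}^\vartheta\,\big|\,Y_n\big]\leq\kappa^l\alpha_n^\vartheta+C,\qquad l\geq0.
\end{equation}

\begin{proposition}
\label{p-stat}
The chain $Y_n$ has an ergodic stationary probability measure $\nu$ on $\R^2\setminus\{0\}$, and
$\int\alpha^\vartheta\,\d\nu<\infty$ for $0<\vartheta<\theta$.
\end{proposition}

\begin{proof}
By \eqref{expand}, $\sup_{|\vv|=1}\EE|G_m(\ell)\vv|^{-s}<1$ for some small $s>0$. Consequently,
$$\EE\big[|Y_{n+\ell}|^{-s}\,\big|\,Y_n\big]\leq\kappa'|Y_n|^{-s}+C,\qquad\kappa'<1.$$
Indeed, for small $|Y_n|$ this follows by linearization, and otherwise $|Y_{n+\ell}|$ is bounded below because $|\E'|\leq C\E$.
Together with \eqref{drift}, this shows that the laws of the chain started at a given point are tight in $\R^2\setminus\{0\}$.
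The Krylov--Bogolyubov argument gives a stationary measure, and we let $\nu$ be one of its ergodic components.
For $R>0$, stationarity and \eqref{drift} give
$\int\min\{\alpha^\vartheta,R\}\,\d\nu\leq\int\min\{\kappa^l\alpha^\vartheta+C,R\}\,\d\nu$.
Let $l\to\infty$ and then $R\to\infty$.
\end{proof}

Enlarging the probability space, we obtain a stationary ergodic sequence $(Y_n,\gamma_n)_{n\in\Z}$ in which $Y_n$ has law $\nu$,
and $(\gamma_i)_{i\geq n}$ is independent of $(Y_i,\gamma_{i-1})_{i\leq n}$ (see \cite{ARN}).
It defines a solution $y$ of \eqref{ODE} on $\R$. This solution is almost surely tempered, since $\log\alpha_0$ is integrable.

\begin{lemma}
\label{l-exc}
Let $\delta>0$ and let ${\mathcal C}\subset\R^2\setminus\{0\}$ be compact. For large $K$ and every starting point $Y_0\in{\mathcal C}$,
the probability that $\alpha(t)=K$ for some $t\in[0,\log^2K]$ is at least $K^{-\theta-\delta}$.
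\end{lemma}

\begin{proof}
Choose $\eps>0$ so small that $\eta=-\gamma_0/3-\eps$ satisfies $\EE\e^{\sigma\eta}=1$ with $0<\sigma<\theta+\delta$.
Let $\alpha_*$ be such that the error in \eqref{step2} is at most $\eps$ when $\alpha_n\geq\alpha_*$.
If $\gamma\equiv-b$, the energy of a nonzero solution is nondecreasing, and it is unbounded by LaSalle's principle.
By compactness, a fixed number of steps with $\gamma_n=-b$ takes every point of ${\mathcal C}$ into $\{\alpha>\alpha_*\}$.
From then on, as long as $\alpha_n\geq\alpha_*$, the increments of $\log\alpha_n$ are at least $-\gamma_n/3-\eps$.
We conclude by Lemma \ref{l-cramer} with $h=\log K$ and the continuity of $\alpha$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Linearized Equation}
\label{s-lin}

\noindent
The linearization of \eqref{EQ} at a homogeneous solution $y$ splits into the equations
\begin{equation}
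\label{LIN}
v''+\gamma v'+(\mu+3y^2)v=0,
\end{equation}
where $\mu$ runs over the eigenvalues $m+|j|^2$, $j\in\Z^3$, of $-\Delta+m$. For any $\mu\in\C$ and $s,t\in\R$,
let $M_\mu(t,s)$ be the matrix sending $(v,v')(s)$ to $(v,v')(t)$. Its determinant is $\exp(-\int_s^t\gamma)$.
Besides the Euclidean norm we use
$$|(v,v')|_k=(k^2|v|^2+|v'|^2)^{1/2},$$
with operator norm $\|\cdot\|_{(k)}$. The first lemma bounds the growth rate by the wave number, however large the amplitude is.

\begin{lemma}
\label{l-growth}
There is $C_0$ such that, for $s,t\in[n,n+1]$, $k\geq1$ and $|\mu|\leq k^2$,
\begin{equation}
\label{gr1}
\log\|M_\mu(t,s)\|_{(k)}\leq C_0\log(2\alpha_n)+C_0k|t-s|.
\end{equation}
If $\mu=k^2$, then
\begin{equation}
\label{gr2}
\log\|M_\mu(t,s)\|_{(k)}\leq C_0\log(2\alpha_n)+C_0k\min\{1,\alpha_n^2/k^2\}|t-s|.
\end{equation}
\end{lemma}

\begin{proof}
The logarithmic derivative of $|(v,v')|_k$ is bounded in modulus by $|\gamma|+|k^2-\mu-3y^2|/k$.
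This gives both estimates if $\alpha_n\leq C_*k$, for any fixed $C_*$.

Let $\alpha_n>C_*k$ with $C_*$ large, and set
$$p=y'v'-y''v,\qquad g=yv'-2y'v.$$
As $\gamma$ is constant on $(n,n+1)$, we can differentiate \eqref{ODE} there, and we find
\begin{align*}
p'&=-\gamma p+(m-\mu)y'v,\\
g'&=-p-\gamma g+\gamma y'v+(3m-\mu)yv.
\end{align*}
Moreover,
$$Dv=yp-y'g,\qquad Dv'=2y'p-y''g,$$
where $D=2y'^2-yy''=\alpha^4+O(\alpha^3)\geq\alpha^4/2$. Put $Q=|p|+k|g|$.
Since $|y|\leq\alpha$, $|y'|\leq\alpha^2$ and $k\leq\alpha$, we have $|v|\leq CQ/(k\alpha^2)$. Therefore
$$|p'|+k|g'|\leq CkQ.$$
The norms $Q$ and $|(v,v')|_k$ are equivalent up to a factor $C\alpha_n^C$, and the Gronwall lemma gives the claim.
\end{proof}

The second lemma describes the resonance, which is well known in cosmology \cite{GKLS}. We set
$$I_K=\big[\tfrac85K^2,\tfrac{17}{10}K^2\big].$$

\begin{lemma}
\label{l-res}
There is $c_0>0$ with the following property. If $K$ is large, $\alpha(t_*)=K$ and $\mu\in I_K$, then
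$\|M_\mu(t,t_*)\|\geq\e^{c_0K}$ for some $t\in[t_*,t_*+1]$.
\end{lemma}

\begin{proof}
In the variables $s=K(t-t_*)$, $z=y/K$ and $\omega=\mu/K^2$, the equations read
\begin{equation}
\label{resc}
\ddot z+z^3=O(1/K),\qquad \ddot v+(\omega+3z^2)v=O(1/K)\,\dot v.
\end{equation}
By Lemma \ref{l-step}, for $0\leq s\leq\eps K$ the point $(z,\dot z)$ stays within distance $C(\eps+1/K)$ of the curve
$\Gamma=\{2\dot z^2+z^4=1\}$.

Drop the error terms and start on $\Gamma$. Then $z$ is a translate of the Jacobi function ${\rm cn}$ with
modulus $1/\sqrt2$, and $v$ solves the Lam\'e equation of degree two. Its band edges are
$\omega=-\sqrt3,-\frac32,0,\frac32,\sqrt3$, and $(\frac32,\sqrt3)$ is an instability interval (see \cite{GKLS,MW}).
So over the compact set $\Gamma\times[\frac85,\frac{17}{10}]$ there are continuous expanding and contracting Floquet directions.
Hence we can find $S>0$ and a continuous field of closed cones such that the time-$S$ map sends each cone strictly into
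the next one, and multiplies the length of its vectors by at least $3$.

Extend the cone field continuously to a neighborhood of $\Gamma$. By compactness and continuous dependence, the same property
holds for \eqref{resc}, with factor $2$, if $\eps$ is small and $K$ is large.
Iterate $\lfloor\eps K/S\rfloor$ times. Returning to the original variables costs at most a factor $K$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lyapunov Exponents}
\label{s-lyap}

\noindent
Along the stationary solution of Section \ref{s-hom}, the top Lyapunov exponent of \eqref{LIN} is
$$L(\mu)=\lim_{n\to\infty}\frac1n\,\EE\log\|M_\mu(n,0)\|.$$
It is finite by \eqref{gr1}.

\begin{theorem}
\label{t-lyap}
Let $0<\delta\leq\frac1{20}\min\{\theta,1-\theta\}$. For every large $K$ there is an eigenvalue $\mu\in I_K$ of $-\Delta+m$ such that
$$L(\mu)\geq K^{1-\theta-2\delta}.$$
\end{theorem}

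An amplification is lost only if the incoming vector is very close to one particular direction.
We show that, for most eigenvalues, different futures of the noise produce different directions, so that
no vector is unfavorable for many of them. The use of Weyl functions to tell two futures apart is borrowed from
the theory of random Schr\"odinger operators \cite{KOT}.

\subsection{The setting}
Let $\Sigma$ be the set of eigenvalues of $-\Delta+m$ in $I_K$. Its points are at distance at least $1$ from each other.
Every positive integer congruent to $1$ modulo $4$ is a sum of three squares, so $\#\Sigma\geq cK^2$. We put
$$T_0=\lceil\log^2K\rceil,\qquad T=\lfloor K^{4\delta}\rfloor,\qquad B=K^{6\delta}.$$
Given $Y_0$, a \emph{word} $(\gamma_0,\dots,\gamma_{T-1})$ determines $y$ on $[0,T]$. We call the word \emph{quiet} if
$$\alpha_n\leq K^{1/4}\quad\text{for }0\leq n\leq T_0.$$
For a quiet word $\alpha\leq\e^{CT}$ on $[0,T]$, and \eqref{gr1} gives
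\begin{equation}
\label{entire}
\|M_\mu(t,s)\|\leq\e^{CTK},\qquad s,t\in[0,T],\quad|\mu|\leq9K^2.
\end{equation}

Let $\varphi(t;\mu)$ solve \eqref{LIN} with $\varphi(T)=0$ and $\varphi'(T)=1$, and write $\Phi=(\varphi,\varphi')$.
This vector is entire in $\mu$ and real for real $\mu$. In the range \eqref{entire} it satisfies $\e^{-CTK}\leq|\Phi|\leq\e^{CTK}$.
With $\rho(t)=\exp\int_0^t\gamma$, a multiplication of \eqref{LIN} by $\rho\bar\varphi$ gives
$$\rho(t)\,{\rm Im}\big(\varphi'(t)\bar\varphi(t)\big)={\rm Im}\,\mu\int_t^T\rho|\varphi|^2.$$
So for $t<T$ the Weyl function $r(t;\mu)=\varphi'/\varphi$ is holomorphic in the upper half-plane and has positive imaginary part there.

\begin{lemma}
\label{l-weyl}
For a quiet word and an integer $0\leq n\leq T_0$,
$$r(n;\ii K^2)=K\e^{3\pi\ii/4}-\tfrac12\gamma_n+O(K^{-1/2}).$$
\end{lemma}

\begin{proof}
On $(n,n+1)$ we have $r'=-(r-r_+)(r-r_-)-3y^2$, where $y^2\leq CK^{1/2}$ and
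$$r_\pm=\pm K\e^{3\pi\ii/4}-\tfrac12\gamma_n+O(1/K)$$
are the roots of $r^2+\gamma_nr+\ii K^2$. Since ${\rm Im}\,r>0$, we have $|r-r_-|\geq K/2$.
Hence $\zeta=(r-r_+)/(r-r_-)$ is bounded, and
$$\zeta'=(r_--r_+)\zeta+O(K^{-1/2}),\qquad{\rm Re}(r_--r_+)\geq K.$$
Integrating backward from $n+1$ we get $\zeta(n)=O(K^{-3/2})$. Finally, $r-r_+=(r_+-r_-)\zeta/(1-\zeta)$.
\end{proof}

\subsection{Absence of cancellations}

\begin{lemma}
\label{l-inner}
For a quiet word, all $\mu\in\Sigma$ with at most $CTK$ exceptions satisfy
\begin{equation}
\label{inner}
|\Phi(0;\mu)|\geq\e^{-CT}\max_{s,t\in[0,T]}\|M_\mu(t,s)\|.
\end{equation}
\end{lemma}

\begin{proof}
The zeros of $\mu\mapsto\varphi(0;\mu)$ form the spectrum of the Dirichlet operator
${\mathcal L}v=-\rho^{-1}(\rho v')'-3y^2v$, which is selfadjoint in $L^2(0,T;\rho\,\d t)$.
By Lemma \ref{l-weyl}, $|\varphi(0;\ii K^2)|\geq\e^{-CTK}$. By \eqref{entire} and Jensen's formula,
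there are at most $CTK$ zeros in the disc $|\mu-\ii K^2|\leq3K^2$. We discard the points of $\Sigma$ at distance less than $1$ from them.

For the remaining $\mu$ the resolvent of ${\mathcal L}$ has norm at most $1$, while $\rho^{\pm1}$, $\mu$ and $y^2$ are bounded by $\e^{CT}$.
Let $v$ solve \eqref{LIN}. Subtracting the affine function with the same boundary values, we obtain
$\|v\|_{L^2(0,T)}\leq\e^{CT}(|v(0)|+|v(T)|)$. The equation and interpolation give the same bound in $H^2(0,T)$, and therefore in $C^1[0,T]$.

We apply this to $\varphi$ and to the solution $\psi$ with $\psi(0)=0$, $\psi'(0)=1$. Since
$$\rho\,(\psi\varphi'-\psi'\varphi)\equiv-\varphi(0)=\rho(T)\psi(T),$$
the fundamental matrix $F(t)$ built from $\psi$ and $\varphi$ satisfies
$$\|F(t)\|\leq\e^{CT}|\varphi(0)|,\qquad|\det F(t)|\geq\e^{-CT}|\varphi(0)|.$$
Thus $\|M_\mu(t,s)\|=\|F(t)F(s)^{-1}\|\leq\e^{CT}|\varphi(0)|$.
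\end{proof}

For nonzero $\Phi,\Psi\in\R^2$ let
$$d(\Phi,\Psi)=\frac{|\Phi\wedge\Psi|}{|\Phi||\Psi|},$$
which is a distance on the projective line.

\begin{lemma}
\label{l-sep}
Consider two quiet words with the same $Y_0$ that differ at some index less than $T_0$, and let $\Phi,\tilde\Phi$ be the corresponding vectors. Then
$$\#\big\{\mu\in\Sigma:\ d(\Phi(0;\mu),\tilde\Phi(0;\mu))\leq2\e^{-B}\big\}\leq CK^{2-6\delta}\log K.$$
\end{lemma}

\begin{proof}
Let $n$ be the first index where the words differ. On $[0,n]$ the two equations coincide, and by \eqref{gr2}
$$\|M_\mu(n,0)^{\pm1}\|\leq K^{CT_0}\leq\e^T,\qquad\mu\in I_K.$$
Put $d_n(\mu)=d(\Phi(n;\mu),\tilde\Phi(n;\mu))$. As $T=o(B)$, the points to be counted lie in
$$O=\big\{\mu\in I_K:\ d_n(\mu)<\e^{-B/2}\big\}.$$

We first bound the measure of $O$. The function
$$f(\mu)=\frac1{r(n;\mu)+\ii}-\frac1{\tilde r(n;\mu)+\ii}$$
is holomorphic in the upper half-plane. There $|f|\leq1$, because both terms lie in the same disc of diameter $1$.
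It extends continuously to the real axis, where $|f|=d_n$. Since $|\gamma_n-\tilde\gamma_n|=a+b$,
Lemma \ref{l-weyl} gives $|f(\ii K^2)|\geq cK^{-2}$. The Poisson inequality for $\log|f|$ at the point $\ii K^2$ yields
$$\int_{I_K}\log\frac1{d_n(\mu)}\,\d\mu\leq CK^2\log K.$$
Hence $|O|\leq CK^2B^{-1}\log K$, and there is $\mu_0\in I_K$ with $d_n(\mu_0)\geq K^{-C}$.

Next, $O$ is the subset of $I_K$ where the entire function
$$J(\mu)=\Big[(\Phi\wedge\tilde\Phi)^2-\e^{-B}(\varphi^2+\varphi'^2)(\tilde\varphi^2+\tilde\varphi'^2)\Big]_{t=n}$$
is negative. We have $|J|\leq\e^{CTK}$ for $|\mu|\leq9K^2$, and $J(\mu_0)\geq\e^{-CTK}$. By Jensen's formula,
$O$ consists of at most $CTK$ intervals. Therefore
$$\#(\Sigma\cap O)\leq|O|+CTK\leq CK^{2-6\delta}\log K,$$
where we used $10\delta\leq1$.
\end{proof}

\subsection{Proof of Theorem \ref{t-lyap}}
Let $\EE_Y$ denote the expectation over the word, given $Y_0=Y$.
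Follow a fixed vector through consecutive blocks of length $T$. Its direction at the beginning of a block
depends only on the past. The Markov property and stationarity then give
\begin{equation}
\label{block}
T\,L(\mu)\geq\int\inf_{|\vv|=1}\EE_Y\log|M_\mu(T,0)\vv|\ \d\nu(Y).
\end{equation}
We estimate the average of the right-hand side over $\mu\in\Sigma$, denoted by ${\rm Av}$.

\smallskip
\noindent\emph{Step 1. Upper bounds.}
Set $\vartheta=\theta-\delta$ and
$$\Lambda=\max_{\mu\in I_K}\ \max_{s,t\in[0,T]}\log\|M_\mu(t,s)\|\geq0.$$
By \eqref{gr2}, $\Lambda\leq CK^{1-\vartheta}\sum_{n=0}^{T-1}\alpha_n^\vartheta$. Hence
\begin{equation}
\label{up1}
\EE\Lambda\leq CTK^{1-\theta+\delta}.
\end{equation}
Let ${\mathcal N}$ be the event that the word is not quiet. It is determined by $Y_0,\dots,Y_{T_0}$, and
$\PP({\mathcal N})\leq CT_0K^{-\vartheta/4}\leq CT_0/T$. For $n\geq T_0$, \eqref{drift} gives
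$\EE[\alpha_n^\vartheta\one_{\mathcal N}]\leq C\kappa^{n-T_0}+C\PP({\mathcal N})$. Summing over $n$,
\begin{equation}
\label{up2}
\EE[\Lambda\one_{\mathcal N}]\leq CT_0K^{1-\theta+\delta}.
\end{equation}

\smallskip
\noindent\emph{Step 2. Frequency of resonances.}
Let ${\mathcal R}$ be the event that $\alpha$ takes the value $K$ in $[0,T-1]$. Fix a compact set ${\mathcal C}\subset\R^2\setminus\{0\}$
with $\nu({\mathcal C})\geq1/2$. For each interval $(lT_0,(l+1)T_0]\subset[0,T-1]$, by Lemma \ref{l-exc}, the probability that the value $K$ is first
taken in that interval is at least $K^{-\theta-\delta}(\frac12-\PP({\mathcal R}))$.
Summing over $l$, and noting that $TK^{-\theta-\delta}\leq1$, we get
\begin{equation}
\label{low}
\PP({\mathcal R})\geq c\,\frac T{T_0}K^{-\theta-\delta}.
\end{equation}

\smallskip
\noindent\emph{Step 3. A pointwise inequality.}
For $\mu\in\Sigma$ and $|\vv|=1$, consider the events
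\begin{align*}
{\mathcal X}_\mu&=\{\text{the word is quiet and \eqref{inner} fails}\},\\
{\mathcal Z}_{\mu,\vv}&=\{\text{the word is quiet and }d(\vv,\Phi(0;\mu))\leq\e^{-B}\}.
\end{align*}
The matrix $M=M_\mu(T,0)$ sends $\Phi(0;\mu)$ to a unit vector. Thus
$$|M\vv|\geq|M\vv\wedge M\Phi(0;\mu)|\geq\e^{-CT}|\Phi(0;\mu)|\,d(\vv,\Phi(0;\mu)).$$
Outside ${\mathcal N}\cup{\mathcal X}_\mu\cup{\mathcal Z}_{\mu,\vv}$, this inequality, \eqref{inner} and Lemma \ref{l-res} give
$\log|M\vv|\geq c_0K\one_{\mathcal R}-2B$. In all cases $\log|M\vv|\geq-\Lambda$ and $\Lambda\geq c_0K\one_{\mathcal R}$. Therefore
\begin{equation}
\label{point}
\log|M\vv|\geq c_0K\one_{\mathcal R}-2B-2\Lambda\big(\one_{\mathcal N}+\one_{{\mathcal X}_\mu}+\one_{{\mathcal Z}_{\mu,\vv}}\big).
\end{equation}

\smallskip
\noindent\emph{Step 4. Averaging.}
Let $\eps_K=CK^{-6\delta}\log K$, with $C$ large. Lemma \ref{l-inner} implies
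\begin{equation}
\label{av1}
{\rm Av}\ \EE[\Lambda\one_{{\mathcal X}_\mu}]\leq\eps_K\EE\Lambda.
\end{equation}
Now fix $Y$ and draw two independent words. If both belong to ${\mathcal Z}_{\mu,\vv}$, they are quiet and
$d(\Phi(0;\mu),\tilde\Phi(0;\mu))\leq2\e^{-B}$. Call ${\mathcal W}_\mu$ this last event, which does not involve $\vv$. Then
$$\sup_{|\vv|=1}\big(\EE_Y[\Lambda\one_{{\mathcal Z}_{\mu,\vv}}]\big)^2\leq(\EE_Y\otimes\EE_Y)\big[\Lambda\tilde\Lambda\one_{{\mathcal W}_\mu}\big].$$
The two words share their first $T_0$ letters with probability $(q^2+(1-q)^2)^{T_0}$. Since $\Lambda\leq CTK$ for quiet words,
such pairs contribute at most $1$. For every other pair, ${\rm Av}\,\one_{{\mathcal W}_\mu}\leq\eps_K$ by Lemma \ref{l-sep}.
The Cauchy--Schwarz inequality gives
\begin{equation}
\label{av2}
{\rm Av}\sup_{|\vv|=1}\EE_Y[\Lambda\one_{{\mathcal Z}_{\mu,\vv}}]\leq\sqrt{\eps_K}\,\EE_Y\Lambda+1.
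\end{equation}

Inserting \eqref{up1}--\eqref{av2} into \eqref{block} and dividing by $T$, we arrive at
$${\rm Av}\,L(\mu)\geq\frac{cK^{1-\theta-\delta}}{\log^2K}-CK^{2\delta}-CK^{1-\theta-3\delta}\log^2K-CK^{1-\theta-2\delta}\sqrt{\log K}.$$
For large $K$ this exceeds $K^{1-\theta-2\delta}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unstable Manifolds in Time-Dependent Spaces}
\label{s-tds}

\noindent
We now pass from the linearized equation to \eqref{EQ}. Writing $u=y+w$, we have to solve
\begin{equation}
\label{W}
w_{tt}+\gamma w_t-\Delta w+(m+3y^2)w=-3yw^2-w^3,\qquad t\leq0.
\end{equation}
We fix a realization of $(\gamma,y)$ for which Theorem \ref{t-att} and the countably many ergodic limits below hold.
For almost every $\gamma$ there is such a $y$. Constants may now depend on the realization, and $o(|t|)$ stands for a
locally bounded function on $(-\infty,0]$ whose quotient by $|t|$ vanishes at $-\infty$.

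By \eqref{gr1}, the two-sided Oseledets theorem (see \cite{ARN}) applies to \eqref{LIN}. For each eigenvalue $\mu$
it provides a basis $Z_1,Z_2$ of real solutions, written as vectors $(v,v')$, and numbers $\ell_1=L(\mu)$ and $\ell_2=-\EE\gamma_0-\ell_1$, such that
\begin{equation}
\label{osel}
|Z_i(t)|=\e^{\ell_it+o(|t|)},\qquad|Z_i^*(t)|=\e^{-\ell_it+o(|t|)}.
\end{equation}
Here $Z_1^*(t),Z_2^*(t)$ is the dual basis. The second relation follows from the first and the formula for the Wronskian.

\subsection{The spaces}
Let $N\in\N$. By Theorem \ref{t-lyap} there are distinct eigenvalues $\mu_1,\dots,\mu_N$ with $L(\mu_i)>2$.
Put $C_1=C_0\,\EE\log(2\alpha_0)$ and, for $R\in\N$ and $t\leq0$,
$$\varrho(t)=\int_t^0\Big[C_0\min\Big\{1,\frac{\alpha_{\lfloor s\rfloor}^2}{R^2}\Big\}+\frac{C_1}R\Big]\d s.$$
By the ergodic theorem $\varrho(t)=\bar\varrho\,|t|+o(|t|)$, and $\bar\varrho\to0$ as $R\to\infty$ by dominated convergence.
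We fix $R$ so large that
\begin{equation}
\label{choice}
\bar\varrho\sqrt{\mu_i}<1,\qquad i=1,\dots,N.
\end{equation}
Let $k_j=(m+|j|^2)^{1/2}$. For a pair $W$ of real functions on $\Omega$, let $W_j\in\C^2$ be its Fourier coefficients.
For $t\leq0$, the space $X_t$ is defined by the norm
$$\|W\|_{X_t}=\sum_{j\in\Z^3}\e^{|t|+k_j\varrho(t)}|W_j|_{k_j}.$$
Note that $\|W\|_\H\leq\e^{-|t|}\|W\|_{X_t}$. Let ${\mathfrak X}$ be the Banach space of functions $W(t)\in X_t$, $t\leq0$,
with continuous Fourier coefficients and
$$\|W\|_{\mathfrak X}=\sup_{t\leq0}\|W(t)\|_{X_t}<\infty.$$
We write \eqref{W} as a system for $W=(w,w_t)$, namely
$$W'={\mathbb A}(t)W+{\mathcal F}(W),\qquad{\mathcal F}(W)=(0,-3yw^2-w^3).$$

\begin{lemma}
\label{l-solve}
There is a linear operator ${\mathcal T}$ such that $W={\mathcal T}F$ solves $W'={\mathbb A}(t)W+F$ mode by mode, and
$$\|{\mathcal T}F\|_{\mathfrak X}\leq C\sup_{s\leq0}\,\e^{|s|/2}\|F(s)\|_{X_s},$$
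for every $F$ with measurable Fourier coefficients for which the right-hand side is finite.
\end{lemma}

\begin{proof}
Assume that the supremum equals $1$. Let $k\geq R$ and $s\leq t\leq0$. By the ergodic theorem,
$$C_0\sum_{n=\lfloor s\rfloor}^{\lfloor t\rfloor}\log(2\alpha_n)\leq C_1(t-s)+o(|s|).$$
Hence \eqref{gr2} and the definition of $\varrho$ give
$$\log\|M_{k^2}(t,s)\|_{(k)}\leq k\big[\varrho(s)-\varrho(t)\big]+o(|s|),$$
with a remainder independent of $k$ and $t$. For $k_j\geq R$ we set
$$W_j(t)=\int_{-\infty}^tM_{k_j^2}(t,s)F_j(s)\,\d s.$$
The total contribution of these modes to $\|W(t)\|_{X_t}$ is at most
$$\int_{-\infty}^t\e^{o(|s|)}\|F(s)\|_{X_s}\,\d s\leq\int_{-\infty}^0\e^{o(|s|)-|s|/2}\,\d s<\infty.$$

Finitely many modes remain. For each of them the weight in the norm of $X_t$ is $\e^{-\beta t+o(|t|)}$, with $\beta=1+k_j\bar\varrho$, and
$|F_j(s)|\leq\e^{(\beta+1/2)s+o(|s|)}$. Using the basis \eqref{osel} for $\mu=k_j^2$, we set
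$$W_j(t)=\sum_{i=1,2}Z_i(t)\int_{t_i}^tZ_i^*(s)F_j(s)\,\d s,\qquad
t_i=\begin{cases}0&\text{if }\ell_i>\beta+\frac14,\\-\infty&\text{otherwise.}\end{cases}$$
In both cases \eqref{osel} yields $|W_j(t)|\leq\e^{(\beta+1/4)t+o(|t|)}$, which is bounded after multiplication by the weight.
\end{proof}

\begin{lemma}
\label{l-nonlin}
If $\|W\|_{\mathfrak X},\|\tilde W\|_{\mathfrak X}\leq\eps\leq1$, then
$$\sup_{t\leq0}\,\e^{|t|/2}\|{\mathcal F}(W)(t)-{\mathcal F}(\tilde W)(t)\|_{X_t}\leq C\eps\|W-\tilde W\|_{\mathfrak X}.$$
\end{lemma}

\begin{proof}
Since $k_{i+j}\leq k_i+k_j$, the norm $[w]_t=\sum_j\e^{k_j\varrho(t)}|w_j|$ satisfies $[w\tilde w]_t\leq[w]_t[\tilde w]_t$.
Moreover, $[w]_t\leq m^{-1/2}\e^{-|t|}\|W\|_{X_t}$. Hence
$$\|{\mathcal F}(W)(t)-{\mathcal F}(\tilde W)(t)\|_{X_t}\leq C(1+|y(t)|)\e^{-|t|}\,\eps\|W-\tilde W\|_{\mathfrak X},$$
and the claim follows because $y$ is tempered.
\end{proof}

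\subsection{Proof of Theorem \ref{MAIN}}
In view of Proposition \ref{p-mass} and Theorem \ref{t-att}, it remains to prove (ii).
For $i=1,\dots,N$, let $e_i$ be an eigenfunction for $\mu_i$ which is a product of cosines, and let $Z^{(i)}$ be the solution $Z_1$
in \eqref{osel} for $\mu=\mu_i$. For $\xi\in\R^N$ put
$$S\xi=\sum_{i=1}^N\xi_iZ^{(i)}(t)e_i(x).$$
This function solves the linearized equation. It belongs to ${\mathfrak X}$, since $L(\mu_i)>2>1+\bar\varrho\sqrt{\mu_i}$ by \eqref{choice}.

By Lemmas \ref{l-solve} and \ref{l-nonlin} and the contraction principle, for small $\eps$ and $|\xi|\leq\eps$ the equation
$$W=S\xi+{\mathcal T}{\mathcal F}(W)$$
has a solution $W_\xi$ with $\|W_\xi\|_{\mathfrak X}\leq C\eps$, and
\begin{equation}
\label{lip}
\|W_\xi-W_{\xi'}-S(\xi-\xi')\|_{\mathfrak X}\leq C\eps|\xi-\xi'|.
\end{equation}
Then $z_\xi=(y,y')+W_\xi$ is a tempered weak solution of \eqref{EQ} on $(-\infty,0]$, locally bounded in $\H$.
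Continued forward, it is a tempered complete trajectory. By Theorem \ref{t-att}, $z_\xi(t)\in A_t$.

Fix $t\leq0$. The $e_i$ are orthogonal and $Z^{(i)}(t)\neq0$, so $\|(S\xi)(t)\|_\H\geq c_t|\xi|$ for some $c_t>0$.
By \eqref{lip}, after reducing $\eps$, the map $\xi\mapsto z_\xi(t)$ is bi-Lipschitz from the ball $\{|\xi|\leq\eps\}$ into $A_t$.
By stationarity the final time $0$ can be replaced by any integer, which covers all $t\in\R$.

Finally, the Neumann problem in $(0,\pi)^3$ is the restriction of the periodic one to functions that are even in each variable.
This closed subspace is invariant, so the proof of Theorem \ref{t-att} applies to it. The solutions $z_\xi$ belong to it, because the $e_i$ are even and
the action of ${\mathcal T}$ on the mode $j$ depends only on $|j|$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Remarks}
\label{s-rem}

\subsection*{I}
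The exponent in Theorem \ref{t-lyap} is optimal up to $\delta$, since \eqref{gr2} gives $L(k^2)\leq Ck^{1-\theta+\delta}$.
Moreover, the instability disappears when \eqref{H} is reversed. Assume \eqref{D} and $\EE\e^{-\gamma_0/3}<1$. Then \eqref{drift} holds with $\vartheta=1$, so
$\EE\alpha_0<\infty$ for any stationary measure of the chain. For $\mu=k^2$ large, the form $Q=k^2v^2+v'^2+\gamma vv'$ satisfies
$$Q'=-\gamma Q-3y^2v(2v'+\gamma v)$$
on each unit interval. Using this identity if $\alpha_0\leq k$, and \eqref{gr1} otherwise, we find
$$\log\|M_{k^2}(1,0)\|_{(k)}\leq-\tfrac12\gamma_0+C\alpha_0\min\{1,\alpha_0/k\}.$$
By dominated convergence, $\limsup_{k\to\infty}L(k^2)\leq-\frac12\EE\gamma_0<0$. Only finitely many modes are then unstable along $y$.
This does not exclude that other solutions make the attractor infinite-dimensional.

\subsection*{II}
The mass need not be small. Take $m=1$, $q=1/2$ and $a=2b$, with $b$ large. The dominant eigendirections of the two values of $G_1(1)$
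have slopes close to $-1/a$ and $b$, and the other eigendirections have slopes close to $-a$ and $1/b$.
Each direction of the first pair makes an angle at least $c/b$ with each direction of the second pair, while for both matrices the
ratio of the eigenvalues is exponentially large in $b$. Hence the $b^{-2}$-neighborhood of the first pair is invariant.
There, lengths are multiplied by at least $c/b$ if $\gamma_n=a$, and by at least $c\e^b/b$ if $\gamma_n=-b$. Thus
$$\lambda(1)\geq b/2-\log b-C>0,$$
and Theorem \ref{MAIN} applies.

\subsection*{III}
Equation \eqref{EQ} can be put in the form studied in \cite{CPT}. The function
$$\sigma(t)=\int_{-\infty}^t\exp\Big(-\int_r^t\gamma\Big)\d r$$
is almost surely finite and bounded below by a positive constant, and it satisfies $\sigma'+\gamma\sigma=1$.
In the new time $s=\int_0^t\sigma$, and with $\eps=\sigma^2$, equation \eqref{EQ} becomes
$$\eps(s)u_{ss}+u_s-\Delta u+mu+u^3=0.$$
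The norm of $\H$ turns into the time-dependent norm $(\|u\|_1^2+\eps(s)\|u_s\|^2)^{1/2}$ of \cite{CPT}.
The damping is now constant and positive, and the infinite dimension is produced by the coefficient $\eps$, which, unlike the one in \cite{CPT},
is neither monotone nor bounded.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
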